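\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
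\newcommand{\sT}{\mathsf T}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Relative and orbifold Gromov--Witten theory at every root order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Wu and You identified the genus-zero relative Gromov--Witten cycles of a smooth pair $(X,D)$ with cycles of the root stack $X_{D,r}$ for $r\gg1$. We remove the hypothesis on $r$. For every $r\geq1$, an explicit linear transform carries the relative theory to the theory of $X_{D,r}$, at the level of Chow cycles. We also find the optimal range of $r$ for the original identity and for its polynomial version in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $D$ be a smooth divisor in a smooth projective variety $X$. Tangency to $D$ can be imposed with relative stable maps, or with twisted stable maps to the $r$-th root stack $X_{D,r}$. After the work of Cadman and Chen \cite{CC}, Abramovich, Cadman and Wise \cite{ACW} proved that the two methods agree in genus zero for large and divisible $r$. Fan, Wu and You \cite{FWY} allowed negative contact orders. Their main theorem is the identity
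\begin{equation}\label{eq:FWY}
r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^\vir=\mathfrak c_\Gamma(X/D)\qquad(g=0,\ r\gg1).
\end{equation}
Here $\rho_-$ counts the negative contact orders, and $\mathfrak c_\Gamma(X/D)$ is a graph sum of relative and rubber cycles.

In higher genus the left side of \eqref{eq:FWY} is eventually a polynomial in $r$, with constant term $\mathfrak c_\Gamma(X/D)$ \cite{TY,FWY2}. Later work treats mid-ages \cite{You}, punctured invariants \cite{BNR,Wang}, and the components of the space of twisted maps \cite{Cr}. These comparisons take $r$ large in terms of the discrete data. The explicit conditions that appear are sufficient ones; for instance, \cite{Cr} assumes that every subcurve has $D$-degree less than $r/2$ in absolute value. For fixed $r$, it is known that the theories of $X$ and $D$, with the restriction map on cohomology, determine that of $X_{D,r}$ \cite{TY0}.

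We answer two questions. What replaces \eqref{eq:FWY} for an arbitrary $r$? And how large must $r$ be for \eqref{eq:FWY} to hold as it stands?

The answer to the first question has a simple motivation. A twisted map can meet $D$ with multiplicity $r$ at an unmarked point, so the relative theory should be deformed by the class $[1]_r$ of contact order $r$. An age remembers a contact order only modulo $r$, so contact orders should then be folded. We record contact order $m$ by $w^m$ and fold with the factors
\begin{equation}\label{eq:G}
G_m(y)=\prod_{\substack{0\leq b<m\\ b\equiv m\ (r)}}\frac{y-bz}{r}\ \cdot\prod_{\substack{m\leq b<0\\ b\equiv m\ (r)}}\frac{r}{y-bz}.
\end{equation}
They satisfy $G_{m+r}=G_m\cdot(y-mz)/r$. This is the integration by parts rule for $\int e^{w^r/z}w^{m-y/z}\,dw/w$, so the folding is a formal Laplace transform.

Several ideas are borrowed. For nef $D$, Fan, Tseng and You \cite{FTY} found $I$-functions for both theories, and the factors \eqref{eq:G} are visible when one compares them. Fourier transforms between Lagrangian cones, and their use on the deformation to the normal cone, come from Iritani and Koto \cite{IK,Ir}. The description of a cone by its poles is due to Givental and Brown \cite{Br}; see also \cite{FL}. Appendix \ref{app:cone} adapts arguments of \cite{CG,Ts,CCIT} to cycles. A Fourier--Laplace transform also relates quantum cohomology to symplectic cohomology in \cite{PS}.

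\subsection{A summary of the paper}
The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:bg} states the known results that we use.
\item Section \ref{sec:transform} defines cycle-valued $J$-functions $J^\infty$ of $(X,D)$ and $J^r$ of $X_{D,r}$, and a linear transform $\cF_r$ built from \eqref{eq:G}.
\item Section \ref{sec:match} proves that $\cF_r$ carries $J^\infty$ to $J^r$. Section \ref{sec:rings} deduces statements on Lagrangian cones and quantum rings.
\item Section \ref{sec:range} determines the range of \eqref{eq:FWY}.
\item Two technical lemmas are proved in the appendices.
\end{enumerate}

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:A}
For every smooth projective pair $(X,D)$, every $r\geq1$ and every input $\bt$,
\[
\cF_r\,J^\infty([1]_r+\bt)=J^r(\bt'),
\]
where $z+\bt'(-z)$ is the polynomial part of the left side. Every orbifold input $\bt'$ comes from a unique $\bt$ with contact orders in $\{0,\dots,r-1\}$.
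\end{thm}

So each genus-zero cycle of each root stack is a finite sum over trees of relative cycles. No positivity of $D$ is needed, and $X_{D,1}=X$ is included. As a consequence, the quantum ring of $X_{D,r}$ is a quotient of the relative quantum ring deformed by $[1]_r$.

For the second question, let $\mu_+$ be the sum of the positive contact orders in $\Gamma$. Let $\delta(\beta)$ be the maximum of $-D\cdot\gamma$ over effective curve classes $\gamma$ in $D$ such that $\beta-\gamma$ is effective in $X$. The zero class counts as effective. Put
\begin{equation}\label{eq:r0}
r_0=\mu_++\delta(\beta).
\end{equation}
If $D$ is nef, then $r_0=\mu_+$.

\begin{thm}[= Theorem \ref{thm:range}]\label{thm:B}
Let $r>\max|\mu_i|$. If $r\geq r_0$, then \eqref{eq:FWY} holds in genus zero, and in every genus the left side of \eqref{eq:FWY} equals its eventual polynomial. For every genus, every $\vec\mu$ and every possible value of $\delta$, there is a pair for which this fails at each such $r$ with $2\leq r<r_0$.
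\end{thm}

The bound does not depend on the genus. Theorem \ref{thm:A} concerns genus zero only, and we do not give a closed formula below $r_0$ in positive genus.

\section{Relative and orbifold Gromov--Witten theory}\label{sec:bg}

\subsection{General theory}
We work over $\C$, with rational Chow groups. Let $\iota:D\to X$ be the inclusion. We also write $D$ for $c_1(\mathcal O(D))$ and its pullbacks. All psi-classes are those of coarse curves.

A \emph{topological type} is a tuple $\Gamma=(g,n,\beta,\rho,\vec\mu)$ with $\beta$ effective, $\vec\mu\in(\Z\setminus0)^\rho$ and $\sum\mu_i=D\cdot\beta$. The $n$ interior markings have weight $0$, and $\rho_\pm$ count the positive and negative weights. For $r>\max|\mu_i|$, let $\bM_\Gamma(X_{D,r})$ be the space of twisted stable maps \cite{AGV} in which a marking of weight $\mu_i$ has age $\mu_i/r$ modulo $1$. The letter $\tau$ always denotes passage to coarse maps. Set
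\[
\Omega_\Gamma(r)=r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^\vir\in A_*\big(\bM_{g,n+\rho}(X,\beta)\times_{X^\rho}D^\rho\big).
\]

The relative cycle $\mathfrak c_\Gamma(X/D)$ of \cite[Definition 5.3]{FWY} is a sum over a set $\mathcal B_\Gamma$ of bipartite graphs. One side of a graph is a possibly disconnected type $\Gamma^\infty$ of relative stable maps. The other side consists of stable vertices $v$ over $D$, with classes $\beta_v$. Edges have degrees $d_e>0$, and at each $v$ the number
\begin{equation}\label{eq:bal}
b_v=\sum_{i\in v}\mu_i-\sum_{e\ni v}d_e-D\cdot\beta_v
\end{equation}
vanishes.

\begin{thm}[{\cite[Theorem 6.1]{FWY}, \cite[Theorems 3.1 and 3.13]{FWY2}}]\label{thm:known}
For $r\gg1$, the cycle $\Omega_\Gamma(r)$ equals a polynomial $P_\Gamma(r)$ with $P_\Gamma(0)=\mathfrak c_\Gamma(X/D)$. If $g=0$, this polynomial is constant.
\end{thm}

In genus zero, $\mathfrak c_\Gamma(X/D)$ has dimension
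\begin{equation}\label{eq:dim}
\dim X-3+c_1(T_X(-\log D))\cdot\beta+n+\rho_+.
\end{equation}
It equals $[\bM_{0,n+\rho}\times D]$ if $\beta=0$ and $\rho_-=1$.

We use the splitting axiom \cite[Section 5]{AGV} in the following form. Pull back $\tau_*[\bM(X_{D,r})]^\vir$ to the locus with a separating node and a given distribution of the discrete data. The result is obtained from the product of the cycles of the two sides by applying $r\Delta_D^!$ if the node is twisted, and $\Delta_X^!$ otherwise. Here $\Delta$ denotes a diagonal.

\subsection{Hurwitz--Hodge cycles}
Let $\cD_r\to D$ be the gerbe of $r$-th roots of $N_{D/X}$. Consider maps to $\cD_r$ with ages $a_i/r$, where $0\leq a_i<r$ and $\sum a_i\equiv D\cdot\beta$ modulo $r$. Let $\cL$ be the universal root on the universal curve $\pi$. The rank of $-R\pi_*\cL$ is $\rk=g-1+(\sum a_i-D\cdot\beta)/r$. Its equivariant Euler class for the weight $t/r$ is $(t/r)^{\rk}e^\chi$, where
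\[
\chi=\sum_{k\geq1}(k-1)!\,(-r/t)^k\operatorname{ch}_k(R\pi_*\cL).
\]
Put $u=t+D$ and
\[
\sH=\tau_*\big((t/r)^{\rk}e^\chi\cap[\bM_{g,\vec a}(\cD_r,\beta)]^\vir\big).
\]
For $m\in\Z$, use Bernoulli polynomials to define
\[
K_m(z)=\sum_{k\geq1}\frac{(rz/t)^k}{k(k+1)}B_{k+1}\Big(\frac{mz-D}{rz}\Big)=\frac{K^\circ}{z}+K_m^+(z).
\]
Here $K_m^+$ has no negative powers of $z$, and $K^\circ$ is independent of $m$ and $z$. The difference and reflection formulas for $B_{k+1}$ give
\begin{equation}\label{eq:K}
K_{m+r}(z)=K_m(z)-\log\frac{u-mz}{t},\qquad K_{r-m}(-z)=-K_m(z).
\end{equation}
The Grothendieck--Riemann--Roch formula of \cite{Ch,Ts} and \cite[Section 2]{JPPZ2} reads
\begin{equation}\label{eq:GRR}
\chi=\pi_*\big(\psi K_0(-\psi)\big)-\sum_iK^+_{a_i}(-\psi_i)+\frac12\sum_{a=0}^{r-1}j_{a*}\frac{K_a^+(-\psi)-K_a^+(\psi')}{\psi+\psi'}.
\end{equation}
In the first term $\psi=c_1(\omega_{\log})$. The map $j_a$ parametrizes nodes whose first branch has age $a/r$, counted with the multiplicity pulled back from coarse curves. In each term $D$ is evaluated at the point in question.

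Exponentiating and pushing forward, as in \cite[Section 2]{JPPZ2}, gives
\begin{multline}\label{eq:graphs}
\sH=(t/r)^{\rk}\sum_{G,(a_e)}\frac{r^{2g-1-h^1(G)}}{|\Aut G|}\,j_{G*}\Big[\prod_ve^{\pi_*(\psi K_0(-\psi))}\prod_ie^{-K^+_{a_i}(-\psi_i)}\\
\cdot\prod_e\frac{1-e^{K^+_{a_e}(\psi')-K^+_{a_e}(-\psi)}}{\psi+\psi'}\Big].
\end{multline}
Here $G$ runs over stable graphs of maps to $D$, and the bracket is capped with the virtual class of the stratum. The two halves of an edge carry residues $a_e$ and $-a_e$, with $0\leq a_e<r$. At each vertex the residues add up to the $D$-degree modulo $r$.

\section{Orbifold theory as a transform of relative theory}\label{sec:transform}
The genus is zero until Section \ref{sec:range}.

\subsection{Cycles as insertions}
Fix $Z_1,\dots,Z_N$, each equal to $X$ or $D$. A \emph{degree} is a pair $(S,\beta)$ with $S\subset\{1,\dots,N\}$ and $\beta$ effective. We call $(\emptyset,0)$ degree zero. Set
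\[
M_{S,\beta}=\bM_{0,\{0\}\cup S}(X,\beta)\times_{X^S}\prod_{i\in S}Z_i,
\]
with the conventions $M_{\emptyset,0}=X$ and $M_{\{i\},0}=Z_i$. For a smooth variety $Y$ over $X$, use the marking $0$ to define
\[
V(Y)=\prod_{S,\beta}A_*(Y\times_XM_{S,\beta}).
\]
We write $1$ for the class $[Y]$ in degree zero. Direct sums, and spaces such as $V(Y)[z]$, are formed separately in each degree.

Let $c$ be a cycle of stable maps to $Y$ whose markings $0,\dots,n$ lie in smooth subvarieties $Y_0,\dots,Y_n$. For $v_j\in V(Y_j)$, define $c(v_1,\dots,v_n)\in V(Y_0)$ as follows. Pull back $c\times v_1\times\dots\times v_n$ along the diagonals of $Y_1,\dots,Y_n$. Then push forward by projecting to $X$, gluing and stabilizing. Gluing $M_{\emptyset,0}$ means forgetting the marking, and gluing $M_{\{i\},0}$ means naming it $i$. Terms in which a label is repeated are set to zero. These operations are associative, because Gysin maps commute with each other and with proper pushforward.

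Let $\HH=\bigoplus_{m\in\Z}\HH_m$, with $\HH_0=V(X)$ and $\HH_m=V(D)$ otherwise. Elements of $\HH_m$ are written $[v]_m$. An \emph{input} is an element $\bt\in\HH[\psi]$ with no part of degree zero. Define
\begin{equation}\label{eq:J}
J(\bt)=z+\bt(-z)+\sum_{m,n,\beta}\frac{\eta_m}{n!}\Big[\frac{c_{n,\beta}}{z-\psi_0}\big(\bt(\psi_1),\dots,\bt(\psi_n)\big)\Big]_m,
\end{equation}
where the sum is over stable data. The marking $0$ has weight $-m$, and the other weights are read from the insertions. With the relative cycles as $c_{n,\beta}$ and $\eta_m=1$, we call this series $J^\infty$.

For $X_{D,r}$ we let $m$ run over $\Z/r$ and write $v\one_m$ in place of $[v]_m$. We take the cycles $\tau_*[\bM(X_{D,r})]^\vir$, with $\eta_0=1$ and $\eta_m=r$ otherwise. This gives $J^r$. For $\bt=\sum[Z_i]\one_{a_i}$, the coefficient of $z^{-1}\one_m$ in degree $(\{1,\dots,N\},\beta)$ is $\eta_m$ times the orbifold cycle. Thus $J^r$ records every genus-zero cycle with at least one marking. The unmarked cycles follow from the divisor equation.

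\subsection{The transform}
Given $J=\sum[J_m]_m$, with $m$ bounded below in each degree, put
\begin{gather}
f=\sum_mf_mw^m=\iota^*J_0+\sum_{m>0}J_mw^m+\sum_{m<0}(D-mz)J_mw^m,\label{eq:f}\\
h=\sum_mh_mw^m=e^{-w^r/z}f.\notag
\end{gather}

\begin{defn}\label{def:F}
If $h$ is a Laurent polynomial in $w$ in each degree, set
\[
\cF_r(J)=\Big(J_0+\iota_*\sum_{r\mid m}\frac{G_m(D)-G_m(0)}{D}\,h_m\Big)\one_0+\sum_{r\nmid m}G_m(D)\,h_m\one_m.
\]
The quotient is formed before substituting $y=D$, and everything is expanded in $z^{-1}$.
\end{defn}

We have $G_{kr}(0)=0$ for $k>0$, and $G_{-kr}(0)=1/(k!z^k)$ for $k\geq0$. Hence $\sum_{r\mid m}G_m(0)h_m=f_0$, and
\begin{equation}\label{eq:restr}
\cF_r(J)|_D=\sum_mG_m(D)\,h_m\one_m.
\end{equation}

The series $J^\infty([1]_r+\bt)$ is well defined. Indeed, once the degree and $m$ are fixed, the condition $\sum\mu_i=D\cdot\beta$ bounds the number of insertions $[1]_r$. Write $[\,\cdot\,]_+$ for the part with nonnegative powers of $z$, and $[\,\cdot\,]_-$ for the rest.

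\begin{thm}\label{thm:main}
Let $r\geq1$, let $\bt$ be an input, and let $J=J^\infty([1]_r+\bt)$.
\begin{enumerate}
\item[(i)] The series $h$ is a Laurent polynomial in $w$ in each degree.
\item[(ii)] $\cF_r(J)=J^r(\bt')$, where $\bt'(-z)=[\cF_r(J)]_+-z$.
\item[(iii)] The map $\bt\mapsto\bt'$ is a bijection from inputs in $\bigoplus_{0\leq m<r}\HH_m[\psi]$ to inputs for $X_{D,r}$.
\end{enumerate}
\end{thm}

The inverse in (iii) is computed degree by degree. It expresses any orbifold cycle as a finite sum over rooted trees, decorated by $\psi$ and $D$. Each vertex carries a relative cycle with at most one negative contact order.

\begin{ex}
Let $D$ be a point on a curve, let $\beta=0$, and take $\bt=\sum_{i=1}^3[Z_i]_{a_i}$ with $Z_i=D$ and $0<a_i<r$. Suppose that $\sum a_i=r+a$ with $0<a<r$. In degree $\{i,j\}$ we have $h=w^{a_i+a_j}/z$, so $\bt'$ has coefficient $-\max(a_i+a_j-r,0)/r$ there. In degree $\{1,2,3\}$ we have $h=w^{r+a}[\bM_{0,4}]/(z-\psi_0)$. Comparing coefficients of $z^{-1}$ in (ii) gives
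\[
r\int_{\bM_{0,4}}c_1(R^1\pi_*\cL)=-a+\sum_{i<j}\max(a_i+a_j-r,0).
\]
This recovers the known piecewise linear degree in all its chambers; compare \cite{BC}.
\end{ex}

\section{Matching the transform with the orbifold theory}\label{sec:match}
We lift both theories to the deformation to the normal cone. There, localization characterizes $J^r$ by a system of equations. We show that $\cF_r$ turns the system for a very large root order into the system for $r$.

\subsection{Deformation to the normal cone}
Let $W$ be the blow-up of $X\times\A^1$ along $D\times0$, and let $\DD\cong D\times\A^1$ be the strict transform of $D\times\A^1$. Let $\C^*$ act on $\A^1$ with tangent weight $-t$. One fixed locus is the strict transform of $X\times0$. We identify it with $X$, and its normal weight is $-u$. The other is $D\times0\subset\DD$, with weight $u$ normal to $\DD$ and weight $-t$ along $\DD$.

In genus zero, Theorem \ref{thm:known} gives equivariant relative cycles for $(W,\DD)$. To see this, apply it to fibre classes on the Borel approximations of the blow-up of $X\times\Pp^1$, as in \cite[Lemma A.2]{FWY}, and restrict to maps into $W$.

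The evaluation maps for $W$ are proper. So Section \ref{sec:transform} applies to $(W,\DD)$, using equivariant Chow groups and the same spaces $M_{S,\beta}$. We have $V(\DD)=V(D)[t]$, and $u$ replaces $D$ in \eqref{eq:f} and Definition \ref{def:F}. Since $W\to X$ contracts curves, we weight every curve class in $W$ by $q^{\deg}$ for a fixed ample class. The power of $q$ now counts as part of the degree.

Pull back $\bt$ to $W$. Restricting to $X\times\C^*$ and setting $q=1$ recovers the series of $(X,D)$. It therefore suffices to prove (i) and (ii) for $(W,\DD)$.

An element of $V(W)$ is determined by its restrictions to the two fixed loci. Indeed, $W\setminus\DD$ is a line bundle over $X$, so an element vanishing on $X$ is pushed forward from some $v\in V(\DD)$. Its restriction to $\DD$ is $uv$, and multiplication by $u$ is injective. For a series $I$ of the root stack of $W$, we denote the two restrictions by $I^X$ and $I^D=\sum_{m\in\Z/r}I^D_m\one_m$.

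\subsection{Localization}\label{sec:loc}
We use three more instances of \eqref{eq:J}. Their coefficients lie in $V(\cdot)[z^{\pm1}](\!(t^{-1})\!)$.
\begin{itemize}
\item $\sC_X$ is the set of series built from $[\bM(X)]^\vir$ twisted by the inverse Euler class of $N_{X/W}$, with $\eta=-u$. It does not depend on $r$.
\item $\sC_r$ is built on $\bigoplus_{m\in\Z/r}V(D)\one_m$ from the cycles $\sH$, with $\eta_0=u$ and $\eta_m=r$ otherwise.
\item $\sC^w$ is built from the cycles $w^{-D\cdot\beta}[\bM_{0,1+n}(D,\beta)]^\vir$, with $\eta=1$ and no weights. Inputs and values are Laurent polynomials in $w$ in each degree. We denote this series by $J^w$.
\end{itemize}
For these sets we allow an input to have a part of degree zero, provided that it is $O(t^{-1})$ and involves only $\one_0$ or $w^0$. For $d\geq1$, put
\[
\epsilon_d=\frac{(d/u)^k}{k!}\quad\text{with }k=\Big\lfloor\frac dr\Big\rfloor,\qquad
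\epsilon'_d=\frac{(d/u)^{k'}}{k'!}\quad\text{with }k'=\Big\lfloor\frac{d-1}r\Big\rfloor.
\]

\begin{prop}\label{prop:loc}
There are classes $\alpha_d,\alpha'_d\in q^dA^*(D)[t^{\pm1},q]$, independent of $r$, with the following property. Let $I$ be a series in $z^{-1}$ for the $r$-th root stack of $W$, whose part of degree zero is $z$. Then $I$ is a value of $J^r$ if and only if the following hold.
\begin{enumerate}
\item[(a)] In each degree, modulo Laurent polynomials in $z$,
\[
I^X\equiv\sum_d\iota_*\frac{\alpha_d\,\epsilon_d\,I^D_d|_{z=u/d}}{u-dz},\qquad
I^D\equiv\sum_d\frac{\alpha'_d\,r\epsilon'_d\,\iota^*I^X|_{z=-u/d}}{u+dz}\,\one_{-d}.
\]
\item[(b)] The expansions of $I^X$ and $I^D$ in $t^{-1}$ lie in $\sC_X$ and $\sC_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply virtual localization \cite{GP} to $J^r$. Fixed loci are indexed by trees. Vertices map to the fixed loci of the target, and edges cover fibres of the exceptional $\Pp^1$-bundle. An edge of degree $d$ has tangent weight $u/d$ and age $d/r$ modulo $1$ at its end over $D$. At its end in $X$ it has tangent weight $-u/d$.

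Consider the trees in which the marking $0$ lies on an edge. The rest of the tree, including its unstable cases, sums to the restriction of $J^r$ at the other end of the edge. This restriction is evaluated at the tangent weight there. These trees give the pole terms in (a), and it remains to find how their coefficients depend on $r$.

An edge has $d$ automorphisms. The sections of the tangent bundle of the orbifold fibre have weights $ju/d$ for $-d\leq j\leq\lfloor d/r\rfloor$. The other directions do not involve $r$. So the edge factor is $\epsilon_d$ times a class independent of $r$. If the marking $0$ is over $D$, there is a further factor $-t\eta$, where $\eta=r$ for $r\nmid d$ and $\eta=u$ for $r\mid d$. In both cases $\eta\epsilon_d=r\epsilon'_d$.

In the remaining trees the marking $0$ lies on a stable vertex, and they contribute polynomials in $z^{-1}$. This proves (a). Each subtree attached to that vertex is one of the pole terms, with $z=-\psi$. So the restriction of $J^r$ is the series of that vertex, with the pole terms added to the input. The trivial normal direction of weight $-t$ cancels between the vertex and $\eta$. This proves (b).

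Conversely, (a) and (b) determine $I^X$ and $I^D$ from their polynomial parts at $z=\infty$. This follows by induction on the power of $q$, because $q$ divides $\alpha_d$ and $\alpha'_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $\sG_r(h)=\sum_mG_m(u)h_m\one_m$, where $G_m$ is formed with the root order $r$.

\emph{Step 1: the relative system.} Let $J=J^\infty(x[1]_r+\bt)$ for $(W,\DD)$, where $x$ is a formal variable whose power counts as part of the degree. Define $f$ by \eqref{eq:f}, and put $J^X=J_0|_X$.

Fix finitely many degrees and take $s\gg1$. Substitute $[v]_m\mapsto v\one_m$ for $m\geq0$, and $[v]_m\mapsto sv\one_m$ for $m<0$. By Theorem \ref{thm:known}, this turns $J$ into a value of $J^s$ in these degrees. Its restriction over $D$ is $\sG_s(f)$. Only bounded $m$ and $d$ occur, so $\epsilon_d=\epsilon'_d=1$.

Proposition \ref{prop:loc} now shows that $J^X\in\sC_X$, that each $f_m$ is a Laurent polynomial in $z$, and that
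\begin{equation}\label{eq:relsys}
J^X\equiv\sum_d\iota_*\frac{\alpha_df_d|_{z=u/d}}{u-dz},\qquad
f_{-d}|_{z=-u/d}=\alpha'_d\,\iota^*J^X|_{z=-u/d}.
\end{equation}
Lemma \ref{lem:cone}(ii) gives $f\in\sC^w$. By Lemma \ref{lem:cone}(iii), $h=e^{-xw^r/z}f$ also lies in $\sC^w$.

\emph{Step 2: finiteness.} In this step, degrees ignore $x$. Since $\int_{\bM_{0,k+1}}\psi_0^{k-2}=1$, the part of $f$ of degree zero is $ze^{xw^r/z}$. So $h=J^w(\bs)$ for some $\bs$ with no part of degree zero. In a fixed degree, only finitely many spaces $\bM_{0,1+n}(D,\beta)$ contribute to $J^w(\bs)$. Hence the order of the pole of $h$ at $z=0$ is bounded independently of the power of $x$.

On the other hand, each insertion $[1]_r$ raises the dimension \eqref{eq:dim} by one. The cycles are pushed forward to a fixed space, whose equivariant Chow groups vanish above its dimension. So the coefficient of $x^k$ in $f$ is $O(z^{c-k})$ at $z=\infty$, for a constant $c$. The same then holds for $h$.

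This coefficient of $h$ is a Laurent polynomial in $z$, so the two bounds force it to vanish for large $k$. We may therefore set $x=1$. This proves (i), and $h$ still lies in $\sC^w$.

\emph{Step 3: the orbifold system.} Let $I=\cF_r(J)$. Since $\DD$ is disjoint from $X$, we have $I^X=J^X$. By \eqref{eq:restr}, $I^D=\sG_r(h)$. Lemma \ref{lem:cone}(i) gives condition (b) of Proposition \ref{prop:loc}.

For (a), we use $f_m=\sum_{j\geq0}h_{m-jr}/(j!z^j)$. At $u=dz$, formula \eqref{eq:G} gives
\[
G_{d+jr}=0\quad(j>0),\qquad G_{d-jr}=\frac1{\epsilon_d\,j!\,z^j}\quad(j\geq0).
\]
Therefore $\epsilon_dI^D_d=f_d$ at $z=u/d$.

The denominator $u+dz$ occurs only in the factors $G_{-d-jr}$ with $j\geq0$, and it occurs once in each. At $u=-dz$,
\[
(u+dz)\,G_{-d-jr}=\frac{r\epsilon'_d}{j!\,z^j}.
\]
Therefore $(u+dz)I^D_{-d}=r\epsilon'_df_{-d}$ at $z=-u/d$. As $u$ is invertible, partial fractions apply, and \eqref{eq:relsys} becomes condition (a). This proves (ii).

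\emph{Step 4: inversion.} Return to $(X,D)$. In each degree, $\bt'$ is a linear function of the same degree of $\bt$, plus terms involving lower degrees. The linear function comes from contracted curves with one insertion of $\bt$ and any number of insertions $[1]_r$.

Take the insertion $[v]_m\psi^j$ with $0\leq m<r$. It contributes $vw^m((-z)^j+O(z^{-1}))$ to $f$, with $v$ restricted to $D$. It contributes nothing to $[h]_-$ in this degree, because $[J^w(\bs)]_-$ involves only lower degrees of $\bs$. So it contributes $vw^m[e^{-w^r/z}(-z)^j]_+$ to $h$. Its contribution to $\bt'(\psi)$ is then
\[
v\one_m\sum_{i=0}^j\frac{\psi^{j-i}}{i!}\prod_{l=0}^{i-1}\frac{D+(m+lr)\psi}{r}.
\]
This has degree $j$ in $\psi$, and its leading coefficient is a positive rational multiple of $v\one_m$. The linear function is thus triangular and invertible. Part (iii) follows by induction on the degree. \qed

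\section{Lagrangian cones and quantum rings}\label{sec:rings}
In this section $V(Y)$ is replaced by the even cohomology of $Y$, with Novikov variables $Q^\beta$ and formal parameters. Then $\HH$ is the ring of insertions of \cite[Section 7]{FWY}. Up to $z\mapsto-z$, the images of $J^\infty$ and $J^r$ are the Lagrangian cones.

\begin{cor}\label{cor:ring}
Theorem \ref{thm:main} holds in this setting. In particular, $\cF_r$ maps the germ of the relative cone at $[1]_r$ onto the cone of $X_{D,r}$. Moreover, there is a formal map $\sigma:\HH\to H^*_{\mathrm{CR}}(X_{D,r})$ whose differential is a surjective ring homomorphism
\[
d\sigma:(\HH,\star_{[1]_r+\bt})\longrightarrow(H^*_{\mathrm{CR}}(X_{D,r}),\star_{\sigma(\bt)}).
\]
\end{cor}

\begin{proof}
Choose classes on $Z_1,\dots,Z_N$, each multiplied by its own variable of square zero. Map $V(Y)$ to cohomology by capping with these classes, pushing forward to $Y$, and multiplying by $Q^\beta$. This commutes with gluing. It gives (i) and (ii) to multilinear order in any $N$ insertions, and hence in general. Step 4 applies unchanged and gives (iii).

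Now let $\bt\in\HH$, and put $I=\cF_rJ^\infty([1]_r+\bt)$. By \eqref{eq:dim}, the product $\star_{[1]_r+\bt}$ is a finite sum at each order in $Q$ and $\bt$. The relative topological recursion relation \cite[Proposition 7.4]{FWY} and the linearity of $\cF_r$ give
\[
z\partial_a\partial_bI=\partial_{a\star b}I.
\]
Let $S_\sigma\phi=\partial_\phi J^r(\sigma)$, extended linearly in $z$. Every point of the orbifold cone is uniquely of the form $zS_\sigma v$ with $v$ polynomial in $z$ at each order \cite{Gi,Ts}. Write $I=zS_{\sigma(\bt)}v$, so that $v\equiv1$ modulo $(Q,\bt)$. The quantum differential equation gives $z\partial_a(S_\sigma v)=S_\sigma(d\sigma(a)\star v+z\partial_av)$. Substitute this, cancel $S_\sigma$, and set $z=0$. We obtain
\[
d\sigma(a)\star d\sigma(b)\star v(0)=d\sigma(a\star b)\star v(0),
\]
and $v(0)$ is invertible. Modulo $(Q,\bt)$, Step 4 gives $d\sigma([\gamma]_m)=\gamma\one_m$ for $0\leq m<r$. So $d\sigma$ is surjective.
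\end{proof}

\begin{ex}
For $(\Pp^1,\infty)$, the mirror theorem of \cite{FTY} computes $J^\infty([1]_r)$ and gives $f=z\exp((w^r+Q/w)/z)$. Thus $h=ze^{Q/(wz)}$, and
\[
\cF_rJ^\infty([1]_r)=z\sum_{d\geq0}Q^d\frac{G_{-d}(D)}{\prod_{a=1}^d(D+az)}\one_{-d}.
\]
This is the small $J$-function of $\Pp(1,r)$.
\end{ex}

\section{The optimal range}\label{sec:range}
The genus is now arbitrary. Recall $r_0=\mu_++\delta(\beta)$ from \eqref{eq:r0}.

\begin{thm}\label{thm:range}
Let $\Gamma$ be a topological type, and let $r>\max|\mu_i|$ be a positive integer.
\begin{enumerate}
\item[(i)] If $r\geq r_0$, then $\Omega_\Gamma(r)=P_\Gamma(r)$.
\item[(ii)] Let $X$ be the blow-up of $\Pp^e$ at a point, and let $D$ be the exceptional divisor. Assume that $e=1$, or that $e=2$ and $g\neq1$, or that $e=3$ and $g=1$. If $2\leq r<r_0$, then $\Omega_\Gamma(r)\neq P_\Gamma(r)$.
\end{enumerate}
\end{thm}

For $e=1$ the pair is $(\Pp^1,\infty)$. For any pair we have $\delta\geq\max(0,-\sum\mu_i)$, since curves outside $D$ meet it nonnegatively. Every triple $(g,\vec\mu,\delta)$ satisfying this inequality occurs in (ii).

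\subsection{The bound is sufficient}
Degenerate to the normal cone and localize on the $\Pp^1$-bundle, as in \cite[Section 6]{FWY} and \cite[Section 3]{FWY2}. The degeneration formula \cite{AF} and virtual localization are valid for every $r$. We check that for $r\geq r_0$ the fixed loci and edge factors are the same as for large $r$.

At each vertex $v$ over $\cD_r$, stable or not, the number $b_v$ of \eqref{eq:bal} is divisible by $r$. These numbers sum to zero. If $v$ has no edge, it is the only vertex, and $b_v=0$. Otherwise $b_v\leq r_0-1<r$, so $b_v\leq0$. Hence all $b_v$ vanish.

It follows that $d_e\leq r_0\leq r$ for every edge. It also follows that an unstable vertex has exactly one edge and one marking, with $d_e=\mu_i<r$. The moving part of the deformations of an edge has rank $\lfloor d_e/r\rfloor$, so it vanishes unless $d_e=r$. In that case its weight is $u/r$. The node is then untwisted, and the normal line at the node cancels this weight. We therefore obtain the usual formula
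\begin{multline}\label{eq:deg}
\tau_*[\bM_\Gamma(X_{D,r})]^\vir=\sum_{\fG\in\mathcal B_\Gamma}\frac1{|\Aut\fG|}\,\mathrm{gl}_*\Delta^!\Big[\frac{t}{t+\Psi}[\bM^\bullet_{\Gamma^\infty}(X,D)]^\vir\\
\times\prod_v\sH_v\prod_{e\ni v}\frac{r}{u/d_e-\psi_e}\Big]_{t^0},
\end{multline}
where $\Psi$ is the target psi-class. The residues on the legs of $\sH_v$ are $0$, $\mu_i$, $r+\mu_i$ or $r-d_e$, by a rule independent of $r$.

Expand each $\sH_v$ by \eqref{eq:graphs}. Give its legs the integer weights $\mu_i$ and $-d_e$. For a set $U$ of vertices of $G$, let $b(U)$ be its $D$-degree minus the weights of its legs. Then $b(U)\geq-r_0$ by \eqref{eq:r0}. The total is zero, so $|b(U)|\leq r_0$.

By \eqref{eq:K}, the edge factor in \eqref{eq:graphs} takes the same value at $a_e=0$ and at $a_e=r$. So Lemma \ref{lem:sum} applies to each coefficient. Only finitely many coefficients contribute to \eqref{eq:deg}. Thus $\Omega_\Gamma(r)$ is given by one Laurent polynomial on the whole range in (i). By Theorem \ref{thm:known}, it is $P_\Gamma$. \qed

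\subsection{The bound is necessary}
We begin with contracted rational curves. Let $\vec\nu$ be a list of nonzero integers with sum zero. Let $k$ be the number of negative entries, and let $\nu_+$ be the sum of the positive ones. For $r>\max|\nu_i|$, the restriction of the cycle $\Omega(r)$ to a point of $D$ is
\[
\omega(r)=r^{k-1}c_{k-1}(\mathbb V),\qquad\mathbb V=R^1\pi_*\cL.
\]
The bundle $\mathbb V$ has rank $k-1$. We regard its Chern classes as classes on the moduli space of rational curves.

We need one classical fact. Suppose that there are $l$ markings with ages $1-\theta_i\in(0,1)$, where $\sum\theta_i=2$. Then $(R^1\pi_*\cL^{-1})^\vee$ is an eigenline in the Hodge bundle of the associated cyclic covers. It is nef, and its top self-intersection is a positive multiple of the Deligne--Mostow volume \cite{Ka,KN}. Write $\Lambda_r/r$ for its first Chern class. By \eqref{eq:GRR} and the reflection formula, $c(\mathbb V)=(1+\Lambda_r/r)^{-1}$. Therefore
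\begin{equation}\label{eq:DM}
r^{l-3}c_{l-3}(\mathbb V)=(-\Lambda_r)^{l-3},\qquad\int_{\bM_{0,l}}\Lambda_r^{l-3}>0.
\end{equation}

\begin{lem}\label{lem:zero}
If $\max|\nu_i|<r<\nu_+$ and $s\gg1$, then $\omega(r)\neq\omega(s)$ in cohomology.
\end{lem}

\begin{proof}
There are at least two entries of each sign. Choose a positive entry $b$, and let $a=\nu_+-b$. Restrict to the copy of $\bM_{0,k+2}$ on which the other positive markings lie on a fixed tail. If there is only one other, no tail is needed. By \eqref{eq:DM}, $\omega(s)$ restricts to $(-\Lambda_s)^{k-1}\neq0$.

Suppose that $a\geq r$. By the normalization sequence, the tail and its node contribute a part of $\mathbb V$ of rank $\lfloor a/r\rfloor\geq1$ with trivial Chern classes. So $\omega(r)$ restricts to zero.

Suppose that $a<r$. Then $\omega(r)$ restricts to $(-\Lambda_r)^{k-1}$. We now use $\vec\nu$ for the weights on $\bM_{0,k+2}$. For a boundary divisor $E_J$, let $\nu_J$ be the sum of the weights on one side. We have $|\nu_J|\leq a+b<2r$. Use \eqref{eq:GRR} in degree one, with the genus-zero relations $\kappa_1=\sum\psi_i-\sum E_J$ and $\sum\nu_i^2\psi_i=\sum\nu_J^2E_J$. This gives
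\[
\Lambda_s=\frac12\Big(\sum|\nu_i|\psi_i-\sum|\nu_J|E_J\Big),\qquad
\Lambda_s-\Lambda_r=\sum_{|\nu_J|>r}(|\nu_J|-r)E_J.
\]
Both classes are nef. If $E$ is the divisor on which the two positive markings collide, then
\[
\int(\Lambda_s^{k-1}-\Lambda_r^{k-1})\geq(a+b-r)\int_E\Lambda_r^{k-2}.
\]
On $E\cong\bM_{0,k+1}$ the new marking has age $(a+b-r)/r$, and again $\sum\theta_i=2$. So the right side is positive by \eqref{eq:DM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
Let $F$ be the strict transform of a line through the point. For $e\geq2$, let $\ell$ be a line in $D$. These classes generate the effective cone, with $D\cdot F=1$ and $D\cdot\ell=-1$. So $\beta=\delta\ell+dF$, where $\delta=\delta(\beta)$.

Pull back to the following stratum. A contracted rational component carries all the markings. Attached to it are $\delta$ rational tails of class $\ell$ and $d$ rational tails of class $F$. If $g>0$, there is also a contracted tail of genus $g$. The nonzero weights on the central component are $\vec\nu=(\vec\mu,1^\delta,(-1)^d)$, so $\nu_+=r_0$.

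By the splitting axiom, $\Omega_\Gamma(r)$ pulls back to the product of the cycles $\Omega(r)$ of the pieces. The same holds for $P_\Gamma(r)$, since it holds for all large $r$. Each tail has $r_0\leq1$, so by (i) it contributes equally to both products. The rational tails give fundamental classes of smooth projective fibrations over $D$.

For the tail of genus $g$, the sum \eqref{eq:deg} has two graphs, each with one vertex. Let $\mathbb E$ be the Hodge bundle. The relative term is $c_{\rm top}(\mathbb E^\vee\otimes T_X(-\log D))$. So the restriction of this tail to $\bM_{g,1}\times D$ is
\[
\Xi=(-1)^g\lambda_g\,c_{\rm top}(\mathbb E^\vee\otimes T_D)+D\cdot[\sH]_{t^0}.
\]
In the three cases $e=1,2,3$, the class $\Xi$ is the point class of $D$ times
\[
(-1)^g\lambda_g,\qquad(r^{2g-1}-2)\lambda_g\lambda_{g-1},\qquad3(r-1)\lambda_1,
\]
respectively. For $e=2$, the factor $\lambda_g$ in $D\cdot[\bM_{g,1}(D,0)]^\vir$ kills the graphs with loops in \eqref{eq:graphs}. On trees all residues vanish, and they contribute $r^{2g-1}c_{g-1}(\mathbb E^\vee)$. For $e=3$ we have $\rk=0$, so $[\sH]_{t^0}=r[\bM_{1,1}(D,0)]^\vir$.

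Under our assumptions $\Xi\neq0$. When $g=0$, we restrict to a point of $D$ instead. Lemma \ref{lem:zero} and the K\"unneth formula show that the two pullbacks differ.
\end{proof}

\appendix

\section{A lemma on twisted cones}\label{app:cone}
We use the notation of Section \ref{sec:loc}. The numerical versions of the arguments below are in \cite{CG,Ts} and in the proof of \cite[Theorem 4.6]{CCIT}. We give the details because we need them for cycles.

\begin{lem}\label{lem:cone}
Let $h$ be a Laurent polynomial in $w$ in each degree, whose part of degree zero is $z$.
\begin{enumerate}
\item[(i)] If $h\in\sC^w$, then $\sG_r(h)\in\sC_r$ for every $r\geq1$.
\item[(ii)] Suppose that, up to any fixed degree, $\sG_r(h)\in\sC_r$ for all large $r$. Then $h\in\sC^w$.
\item[(iii)] If $c$ is a scalar of positive degree, such as $-xw^r$, then $e^{c/z}\sC^w=\sC^w$.
\end{enumerate}
\end{lem}

\begin{proof}
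\emph{Flows.} For a series $J$ of the form \eqref{eq:J}, let $\sT$ be the space of its derivatives $\partial_bJ(\bs)$ at $\bs$, where $b=b(\psi)$ is arbitrary. Let $J_\theta$ be a family of such series, and let $A$ be a linear operator that is $O(t^{-1})$ or has positive degree. Suppose that
\begin{equation}\label{eq:flow}
AJ_\theta-\partial_\theta J_\theta\in\sT\quad\text{for all }\bs.
\end{equation}
Then $e^A$ maps the image of $J_0$ onto the image of $J_1$. Indeed, write the left side as $\partial_bJ_\theta$, with $b(-z)=[AJ_\theta]_+$. Solve $d\bs/d\theta=b$ by induction on the degree and on the power of $t^{-1}$, starting from either endpoint. Each coefficient is polynomial in $\theta$, and along the solution $dJ_\theta/d\theta=AJ_\theta$.

For $\gamma\in A^*(D)$, let $J^{[\gamma]}$ be the sum in \eqref{eq:J} with every cycle capped by $\pi_*\gamma$. Comparing psi-classes under the forgetful map gives
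\begin{equation}\label{eq:div}
J^{[\gamma]}+\gamma J/z=\partial_{b_\gamma}J,\qquad b_\gamma=\gamma-\gamma\,\frac{\bs(\psi)-\bs(0)}{\psi}.
\end{equation}
This holds for $J^w$ and for the twisted series below.

\emph{The untwisted cone.} Let $J=J^w$, and let $\nabla=zw\partial_w-D$. We use two relations on rational curves. The class $\psi_0+\psi_1$ is the sum of the boundary divisors separating $0$ from $1$. The class $\psi_0$ is the sum of those separating $0$ from $\{1,2\}$. With the splitting axiom, they give
\[
z\sT\subset\sT,\qquad z\partial_a\partial_bJ\in\sT.
\]
Equation \eqref{eq:div} with $\gamma=1$ gives $J/z\in\sT$. By \eqref{eq:flow}, this proves (iii). With $\gamma=D$ it gives $\nabla J=z\partial_bJ$, where $b=w\partial_w\bs-b_D$. Differentiating this identity in $\bs$ shows that $\nabla\sT\subset\sT$.

Let $K$ act on $w^m$ by $K_m(z)$. Each coefficient of $t^{-k}$ in $zK$ is a polynomial in $\nabla$ and $z$. Hence $KJ\in\sT$, and
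\begin{equation}\label{eq:one}
e^{\pm K}\sC^w=\sC^w.
\end{equation}

\emph{The twisted cone.} Define $J_\theta$ as for $\sC_r$, with $e^{\theta\chi}$ in place of $e^\chi$ and with $\eta_0=t(u/t)^\theta$. By the normalization sequence, these cycles split at a node with the factor $\eta_m$. The image of $J_1$ is $\sC_r$.

Let $\pr(w^{a+kr})=(t/r)^k\one_a$ for $0\leq a<r$. The virtual class of the gerbe pushes forward to $1/r$ times that of $D$. The formula for $\rk$ then gives
\begin{equation}\label{eq:two}
\pr J^w(\bs)=J_0(\pr\bs).
\end{equation}

Let $K$ act on $\one_a$ by $K_a(z)$, for $0\leq a<r$. Write $J=J_\theta$, and compute $\partial_\theta J$ by \eqref{eq:GRR}.
\begin{itemize}
\item The term $-\pi_*K^\circ$ gives $K^\circ J/z$ modulo $\sT$, by \eqref{eq:div}.
\item The term at the marking $0$, together with $\partial_\theta\eta_0$, inserts $K^+(\psi_0)$ by \eqref{eq:K}. It gives $[K^+J]_-$.
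\item The rest of the first term of \eqref{eq:GRR}, the other markings and the nodes give $[\partial_bJ]_-$. Their respective contributions to $b(-z)$ are $-K^+z$, $-K^+\bs(-z)$ and $-[K^+[J]_-]_+$. So $b(-z)=-[K^+J]_+$.
\end{itemize}
The last two items add up to $K^+J+\partial_bJ$. Thus \eqref{eq:flow} holds with $A=K$, and $e^K$ maps the image of $J_0$ onto $\sC_r$.

\emph{Conclusion.} By \eqref{eq:K}, we have $\sG_r=e^K\circ\pr\circ\,e^{-K}$. With \eqref{eq:one} and \eqref{eq:two}, this proves (i).

For (ii), put $h'=e^{-K}h$, and define $\bs$ by $\bs(-z)=[h']_+-z$. The hypothesis and \eqref{eq:two} show that $\pr$ kills $h'-J^w(\bs)$ up to the given degree. The exponents of $w$ in this difference are bounded independently of $r$. So it vanishes for large $r$, and \eqref{eq:one} gives $h\in\sC^w$.
\end{proof}

\section{A lemma on sums over weightings}\label{app:sum}
For large $r$, the following polynomiality is due to Pixton \cite[Appendix A]{JPPZ}. We obtain the range by iterated residues, in the spirit of \cite{Sz}.

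\begin{lem}\label{lem:sum}
Let $G$ be a connected graph whose edges $e$ have ends $e^+$ and $e^-$. Let $b:V(G)\to\Z$ have sum zero, with $|\sum_{v\in U}b(v)|\leq r_0$ for every $U\subset V(G)$. Let $p_e\in\Q[a,r^{\pm1}]$ satisfy $p_e(0,r)=p_e(r,r)$. Sum $\prod_ep_e(a_e,r)$ over all $0\leq a_e<r$ such that
\[
\sum_{e^+=v}a_e-\sum_{e^-=v}a_e\equiv b(v)\pmod r\qquad\text{for all }v.
\]
The result is given by one Laurent polynomial in $r$ for all $r\geq\max(r_0,1)$.
\end{lem}

\begin{proof}
By orthogonality of characters, the sum is
\[
r^{-|V(G)|}\sum_{y_v^r=1}\prod_vy_v^{-b(v)}\prod_e\widehat p_e(y_{e^+}/y_{e^-}),\qquad\widehat p_e(y)=\sum_{a=0}^{r-1}p_e(a,r)y^a.
\]
The value $\widehat p_e(1)$ is a Laurent polynomial in $r$. At the other $r$-th roots of unity, $\widehat p_e$ agrees with the rational function
\[
\sum_{a\geq0}\big(p_e(a,r)-p_e(a+r,r)\big)y^a.
\]
Its only pole is at $1$. It vanishes at $\infty$, and by hypothesis also at $0$.

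Let $\mathcal R_k$ be the space of functions $F\in\Q[r^{\pm1}][y_i^{\pm1},(y_i-y_j)^{-1}]$ in $k$ variables with two properties. First, $F$ is homogeneous of degree zero. Second, $F=O(\lambda^{r_0-1})$ when any nonempty proper subset of the variables is scaled by $\lambda\to\infty$.

Group the terms of our sum according to which $y_v$ coincide. Each group is the sum of some $F\in\mathcal R_k$ over distinct $r$-th roots of unity. The growth condition holds because every cut of $G$ contains an edge. We show by induction on $k$ that any such sum is a Laurent polynomial in the stated range. For $k=1$ it is $rF$.

For $k>1$, apply the residue theorem to $F\,r\,dy_k/(y_k(y_k^r-1))$. Since $r\geq r_0$, there is no residue at $\infty$. By homogeneity, $F=O(y_k^{1-r})$ at $0$. So the sum over $y_k$ equals
\[
r\operatorname*{Res}_{y_k=0}F\frac{dy_k}{y_k}-\sum_{j<k}\operatorname*{Res}_{\xi=0}F(y_1,\dots,y_{k-1},y_je^\xi)\frac{r\,d\xi}{e^{r\xi}-1}.
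\]
Each term lies in $\mathcal R_{k-1}$. To check its growth for a subset $U$, write the residue as an integral over a small circle. For the $j$-th term with $j\in U$, use the bound on $F$ for $U\cup\{k\}$. In the other cases use the bound for $U$. This completes the induction.
\end{proof}

\end{document}
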